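\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\vep}{\varepsilon}

\title{On the Connected Components of the Support of\\ Super-Brownian Motion with Stable Branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perkins and S\'enizergues asked whether the support of super-Brownian motion in $\R^d$ with $(1+\beta)$-stable branching is totally disconnected at a fixed time whenever $d\ge 4/\beta-1$. We prove that it is in all sufficiently high dimensions, and that in those dimensions this threshold is not sharp. Earlier proofs of total disconnectedness need the clusters making up the support to be disjoint, and so cannot go below $d=4/\beta$. For every $d>2/\beta$, including ordinary super-Brownian motion in $\R^3$, we also show that the non-trivial components fill a set of strictly smaller Hausdorff dimension than the support.
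\end{abstract}

\section{Introduction}\label{intro}

Fix $\beta\in(0,1]$ and let $X$ be super-Brownian motion in $\R^d$ with $(1+\beta)$-stable branching, started from a finite measure $X_0$. Its law is determined by $E\exp(-X_t(\varphi))=\exp(-X_0(V_t))$, where $V$ is the mild solution of
\begin{equation}\label{pde}
\frac{\partial V}{\partial t}=\frac12\Delta V-V^{1+\beta}
\end{equation}
with $V_0=\varphi\ge0$. The case $\beta=1$ is ordinary super-Brownian motion. Let $S_t$ be the closed support of $X_t$. If $d\ge 2/\beta$ and $X_t\neq0$, its Hausdorff dimension is $2/\beta$ (see \cite{Del99}). For a compact set $A$, write $\cC(A)$ for the union of the connected components of $A$ having more than one point. Thus $A$ is totally disconnected if and only if $\cC(A)=\emptyset$. We ask:

\medskip\noindent
1. For which $d$ and $\beta$ is $S_t$ totally disconnected?\\
2. In the remaining cases, how large can $\cC(S_t)$ be?
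\medskip

For $\beta=1$ the first question goes back to Dawson. The support is totally disconnected if $d\ge4$ (see \cite{Per95}, Section III.6 of \cite{Per02}, and also \cite{Abr95}), while $d=2$ and $d=3$ are open. For $d\ge3$, Tribe \cite{Tri91} showed that $\cC(S_t)$ is $X_t$-null. Delmas \cite{Del99} obtained total disconnectedness in high dimensions for general branching mechanisms.

These proofs of total disconnectedness split $X_t$ into small clusters, one for each ancestor at a slightly earlier time, and show that the clusters are disjoint. This cannot work if $d<4/\beta$. Each cluster has dimension $\min(d,2/\beta)$, and an independent cluster hits any compact set of dimension greater than $d-2/\beta$ with positive probability (see \cite{Dyn92}).

Perkins and S\'enizergues \cite{PS24} studied a simplified model, the $B$-ary super-tree random measure, and proved that its support is totally disconnected for $d\ge4/\beta-1$. They suggested that this condition may be sharp for their model, and posed the following problem in their introduction.

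\medskip
\noindent{\bf Question A.} Is $S_t$ a.s.\ totally disconnected whenever $d\ge4/\beta-1$?
\medskip

\noindent In the $B$-ary model each family is confined to a cube, and families in different cubes can meet only along a face. The clusters of super-Brownian motion interpenetrate, so a different mechanism is needed. Our main result answers Question A in all but finitely many dimensions. In the next three statements $X_0$ and $t>0$ are arbitrary.

\begin{theorem}\label{main}
There are absolute constants $\vep>0$ and $d_0<\infty$ such that if $d\ge d_0$ and $d\ge 4/\beta-1-\vep$, then $S_t$ is a.s.\ totally disconnected.
\end{theorem}

In particular the answer to Question A is yes for all sufficiently small $\beta$, and $4/\beta-1$ is then not the critical dimension. Our second result addresses Question 2. Here $\dim$ denotes Hausdorff dimension.

\begin{theorem}\label{drop}
Let $d\ge3$ and let $D$ be a compact subset of $(2/d,1]$. There is a $\kappa>0$ such that for all $\beta\in D$:\\
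(a) $\dim\cC(S_t)\le 2/\beta-\kappa$ a.s.\\
(b) If $d>4/\beta-\kappa$, then $S_t$ is a.s.\ totally disconnected.
\end{theorem}

For ordinary super-Brownian motion in $\R^3$, part (a) strengthens Tribe's theorem to $\dim\cC(S_t)<2$. The corresponding dimension gap for fractal percolation is due to Broman, Camia, Joosten and Meester \cite{BCJM13}. Applying (b) with $D=[4/(d+1),1]$ for $4\le d<d_0$, and Theorem~\ref{main} for $d\ge d_0$, gives a statement that is uniform in the dimension.

\begin{cor}
There is an absolute constant $c>0$ such that $S_t$ is a.s.\ totally disconnected whenever $d>4/\beta-c$.
\end{cor}

\begin{remark}
We do not settle Question A for $3\le d<d_0$. In particular, Dawson's problem remains open. Our proof gives a very large $d_0$ and a small $\vep$, and we have not computed either.
\end{remark}

Here is the idea behind Theorem~\ref{main}. It is enough to show that the non-trivial components of one cluster are polar for an independent cluster (Lemma~\ref{polar}). We follow a connected piece backwards along the genealogy. It can grow only when it is hit by a newly arriving relative. If the piece has capacity $M$, defined through \eqref{pde}, this happens at a rate of order at most $M^\beta$. Meanwhile the absorption term in \eqref{pde} removes capacity from the piece at a relative rate which is also of order $M^\beta$. So a small piece waits a long time to grow, and a large piece loses capacity quickly. In high dimensions both rates have explicit limits, and the comparison reduces to one integral inequality which holds for every value of $M$ (Lemma~\ref{integral}).

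Section~\ref{tree} introduces the genealogy and the capacity. In Section~\ref{proofmain} we deduce Theorem~\ref{main} from two propositions, which are proved in Sections~\ref{onestepproof} and \ref{windowproof}. Theorem~\ref{drop} is proved in Section~\ref{dropproof} and the integral inequality in Appendix~\ref{app}.

\medskip
\noindent{\bf Convention.} We write $p_t$ for the Brownian transition density and set
\[
\delta=\frac4\beta-d,\qquad \gamma=\frac{\beta d}{2},\qquad v(s)=(\beta s)^{-1/\beta}.
\]
Constants $C,c$ are absolute unless stated otherwise, and $C_d$ may depend on $d$ and $\beta$.

\section{The Ancestral Tree and a Nonlinear Capacity}\label{tree}

We work with the ancestors of the population alive at the observation time. The \emph{age} of an ancestor is the time remaining until the observation, so ages decrease along lines of descent. Particles perform independent Brownian motions. A particle of age $s$ branches at rate $1/s$, with offspring generating function
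\[
g(z)=\frac{(1-z)^{1+\beta}-1+(1+\beta)z}{\beta}.
\]
There are always at least two children, and their mean number is $1+1/\beta$. A particle of age $s$ therefore has on average $(s/a)^{1/\beta}$ descendants of age $a$. This is the reduced tree of \cite{DP91} and Section 2.7 of \cite{DLG02}.

The \emph{family} $\Lambda_w$ of a particle $w$ is the set of limiting positions, as $s\downarrow0$, of its lines of descent. Unless stated otherwise we start from one particle of age $1$ at the origin, called the root, and denote its family by $\Lambda$. The family of a particle of age $s$ at $x$ is distributed as $x+\sqrt s\,\Lambda$.

A \emph{spine} from age $a$ consists of a Brownian motion $(B_s,s\ge a)$ with $B_a=0$ and an independent Poisson process of ages with intensity $(1+1/\beta)\,ds/s$. At each such age $s$ a \emph{litter} of $N$ particles is placed at $B_s$, and these start independent families. The litter sizes are independent, with
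\begin{equation}\label{sibuya}
E[1-(1-u)^N]=1-g'(1-u)/g'(1)=u^\beta,\qquad 0\le u\le1.
\end{equation}
We may also place Poisson marks with independent labels along all lines of descent, in which case the spine carries marks with the same intensity. Expectation for the spine is written $\hat E$.

\begin{lemma}\label{spine}
Fix $h\in(0,1)$. Let $\mathcal Z$ be a set of points of the tree, each of which is a particle of age $h$, a branch point or a mark. Suppose that membership in $\mathcal Z$ is determined by the marked subtree issued from the point. Then for $\Psi\ge0$,
\[
E\sum_{z\in\mathcal Z}\Psi(\text{subtree of }z,\ \text{ancestry of }z)=E\sum_{z\in\mathcal Z}\hat E\,\Psi(\text{subtree of }z,\ \cdot\,).
\]
On the left, the ancestry is the line from $z$ to the root with its marks and side branches, seen from the position of $z$. On the right it is replaced by an independent spine run from the age of $z$ to age $1$.
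\end{lemma}
\begin{proof}
In logarithmic time the tree is a Galton--Watson tree with branching rate $1$. For the particles of a fixed age, the statement is the usual many-to-one formula with size-biased offspring (see \cite{LPP95,HH09}). For branch points and marks, integrate that formula over the age, using the compensation formula.
\end{proof}

\begin{lemma}\label{radius}
The lines of descent converge uniformly, $\Lambda$ is compact, and $R=\sup_{x\in\Lambda}|x|$ satisfies $P(R>r)\le C_d\,e^{-r^2/C_d}$. Almost surely, for all large $n$, every particle of age $e^{-n}$ is within distance $ne^{-n/2}$ of all points of its family.
\end{lemma}
\begin{proof}
The probability that some line moves by more than $r2^{-k/4}$ between ages $2^{-k}$ and $2^{-k-1}$ is at most $2^{(k+1)/\beta}\,4d\exp(-r^22^{k/2}/d)$. Summing over $k\ge 0$ gives the uniform convergence and the tail bound. So $\Lambda$ is a continuous image of the compact space of lines of descent. The last statement follows by scaling and Borel--Cantelli.
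\end{proof}

Let $\varphi:\R^d\to[0,1]$ be Borel and $s\ge\sigma>0$. Set $u(s,x)=1-E\prod(1-\varphi(z))$, where the product is over the positions $z$ of the age $\sigma$ descendants of a particle of age $s$ at $x$. Conditioning on the first branching gives
\[
\frac{\partial u}{\partial s}=\frac12\Delta u+\frac{u-u^{1+\beta}}{\beta s}
\]
in the mild sense. Hence $v(s)u(s,x)$ solves \eqref{pde} for $s\ge\sigma$, starting from $v(\sigma)\varphi$.

\begin{lemma}\label{transfer}
It suffices to prove Theorems~\ref{main} and \ref{drop} with $\Lambda$ in place of $S_t$.
\end{lemma}
\begin{proof}
Start the particle system at age $t$ from a Poisson process with intensity $v(t)X_0$, and let $\Lambda^*$ be the union of the families. Let $\nu_\sigma$ give mass $1/v(\sigma)$ to each particle of age $\sigma$. Apply the above with $\varphi=1-e^{-\psi/v(\sigma)}$, for bounded continuous $\psi\ge0$. The Laplace functional of $\nu_\sigma$ then converges to that of $X_t$ as $\sigma\downarrow0$. By Lemma~\ref{radius}, any weak limit of $(\nu_\sigma,\Lambda^*)$ is a coupling in which $S_t\subset\Lambda^*$.

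Given that there are $k\ge1$ particles of age $t/2$, their positions have a joint density. A single particle of age $t$ has exactly $k$ descendants of age $t/2$ with positive probability, and their joint density is strictly positive. So on $\{\Lambda^*\ne\emptyset\}$ the law of $\Lambda^*$ is absolutely continuous with respect to that of $\sqrt t\,\Lambda$. The conclusions of both theorems pass to compact subsets.
\end{proof}

For compact $K$ and $s>0$ define
\[
V^K(s,x)=v(s)P\bigl((x+\sqrt s\,\Lambda)\cap K\ne\emptyset\bigr),\qquad M_s(K)=\int V^K(s,x)\,dx.
\]
We call $M_s(K)$ the \emph{capacity} of $K$. It is finite by Lemma~\ref{radius}, and is translation invariant. Both $V^K$ and $M_s(K)$ are monotone and countably subadditive in $K$. Taking $\varphi=V^K(\sigma,\cdot)/v(\sigma)$ above shows that $V^K$ solves \eqref{pde} for $s>0$. Therefore, for $\sigma<s$,
\begin{equation}\label{heat}
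V^K(s,\cdot)\le p_{s-\sigma}*V^K(\sigma,\cdot),\qquad M_s(K)=M_\sigma(K)-\int_\sigma^s\!\!\int V^K(r,x)^{1+\beta}dx\,dr.
\end{equation}
Scaling gives $M_{as}(\sqrt aK)=a^{d/2-1/\beta}M_s(K)$. Summing over the particles $u$ of age $h$, we obtain
\begin{equation}\label{initial}
E\sum_uM_{h/2}(\Lambda_u)=h^{-\delta/2}EM_{1/2}(\Lambda)=C_d\,h^{-\delta/2}.
\end{equation}
By \eqref{sibuya}, given $B$, the litters on a spine whose families meet $K$ arrive as a Poisson process with rate
\begin{equation}\label{rate}
f_K(s)=(1+\beta)V^K(s,B_s)^\beta.
\end{equation}
If $\gamma\ge1$, then \eqref{heat} gives a bound which does not involve $B$:
\begin{equation}\label{crude}
f_K(s)\le 2M_{a/2}(K)^\beta(\pi s)^{-\gamma}\le M_{a/2}(K)^\beta s^{-\gamma}\qquad\text{for }s\ge a.
\end{equation}

Let $\cC_r$ be the union of the components of $\Lambda$ of diameter at least $r$. It is a compact set.

\begin{lemma}\label{polar}
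If $M_{1/2}(\cC_r)=0$ a.s.\ for every $r>0$, then $\Lambda$ is a.s.\ totally disconnected.
\end{lemma}
\begin{proof}
By \eqref{heat}, $V^{\cC_r}(1,x)=0$ for all $x$. By scaling and independence, the following therefore holds a.s.\ for every $n$: no non-degenerate continuum contained in one family of age $e^{-n}$ meets another family of that age.

Suppose $K\subset\Lambda$ is a non-degenerate continuum. Choose $n$ so that every family of age $e^{-n}$ has smaller diameter than $K$. Let $A_1,\dots,A_k$ be a minimal collection of these families covering $K$, so that $k\ge2$. Put $A=A_2\cup\dots\cup A_k$. By minimality, $K\setminus A$ and $K\cap A$ are both non-empty. By the boundary bumping theorem (Chapter V of \cite{Nad92}), the closure of a component of $K\setminus A$ meets $A$. This closure is a non-degenerate continuum in $A_1$, which is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

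If $\delta<0$, then \eqref{initial} and subadditivity give $M_{1/2}(\Lambda)=0$, and Lemma~\ref{polar} applies. In Sections~\ref{proofmain}--\ref{windowproof} we therefore assume that $0\le\delta\le2$ and that $d$ is large. Then $\beta$ is of order $1/d$ and $2-\beta\le\gamma\le2$. Terms $o(1)$ tend to zero as $d\to\infty$, uniformly in $\delta$ and in the sets involved. We fix $\mu\in(1/2,3/5]$, to be chosen in Proposition~\ref{onestep}. For large $d$ we have $\mu-\gamma\le-5/4$.

Let $Z$ be a standard normal vector in $\R^d$. We will use the standard bounds
\begin{equation}\label{gauss}
|B(0,r)|\le(2\pi er^2/d)^{d/2},\qquad P(|Z|^2<d-d^{3/4})\le e^{-\sqrt d/4},
\end{equation}
and Gaussian concentration: if $\Psi$ is $b$-Lipschitz, then $Ee^{\Psi(Z)-E\Psi(Z)}\le e^{b^2/2}$ and $P(\Psi(Z)>E\Psi(Z)+bu)\le e^{-u^2/2}$.

\subsection{Regular Sets}

For compact $K$ write
\[
\rho_K=V^K(1/2,\cdot),\qquad \lambda_K=M_{1/2}(K)^\beta.
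\]
For the sets we will meet, $\rho_K$ typically resembles a multiple of $p_{3/2}$. The following function detects the exceptions. Set
\[
\ell_s(x)=\int p_{s-1/2}(y-x)\frac{p_{s-1}(y)}{p_{s+1}(y)}\,dy\qquad(s>1),
\]
\[
\phi(x)=e^{-d^{1/4}}\Bigl[\exp\bigl(|x|-\sqrt{3d/2}\bigr)+\int_1^\infty\ell_s(x)s^{-5/4}ds\Bigr].
\]
We have $\ell_s\le C_d$ for all $s$. (For $s\ge2$ bound the ratio by its maximum, and for $s<2$ do so with the first factor.) Hence $\phi(x)\le C_de^{|x|}$. We call $K$ \emph{regular} if $M_{1/2}(K)>0$ and
\[
\int\rho_K\phi\,dx\le M_{1/2}(K)/d.
\]

\begin{lemma}\label{philemma}
(a) For every compact $K$,
\[
\lambda_K\int\rho_K(x)e^{|x|/\sqrt d}dx\le Cd\int\rho_K(1+\phi)\,dx.
\]
In particular $\lambda_K\le Cd$ if $K$ is regular.\\
(b) For $0<q\le1/d$ and $x\in\R^d$,
\[
E\phi\bigl(\sqrt q\,x+\sqrt{3(1-q)/2}\,Z\bigr)\le Ce^{-d^{1/4}}e^{|x|/\sqrt d}.
\]
\end{lemma}
\begin{proof}
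(a) We may assume $M=M_{1/2}(K)>0$. Choose $r$ so that half of the mass of $\rho_K$ lies in $B(0,r)$. Since $\rho_K\le v(1/2)$ and $v(1/2)^\beta=2/\beta\le d$, \eqref{gauss} gives
\[
\lambda_K\le 2d(2\pi er^2/d)^\gamma\le Cd\,e^{r/\sqrt d}\le\frac{Cd}{M}\int\rho_K(x)e^{|x|/\sqrt d}dx.
\]
By Cauchy--Schwarz, the left side of (a) is at most $Cd\int\rho_K(x)e^{2|x|/\sqrt d}dx$. Finally $e^{2|x|/\sqrt d}\le e^4+\phi(x)$ for large $d$, as one sees by considering $|x|\le2\sqrt d$ and $|x|>2\sqrt d$ separately.

(b) By Gaussian concentration, the first term in the brackets defining $\phi$ has mean at most $e^{3/4}e^{|x|/\sqrt d}$. The mean of $\ell_s$ is
\[
\int p_{s+1-3q/2}(y-\sqrt q\,x)\frac{p_{s-1}(y)}{p_{s+1}(y)}\,dy.
\]
This is a convolution of two centred Gaussian functions, so it is largest at $x=0$. There it is at most $\sup_y p_{s+1-3q/2}(y)/p_{s+1}(y)\le(1-3/(4d))^{-d/2}\le2$.
\end{proof}

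Take a spine from age $1$. For regular $K$ define the deterministic rate
\begin{equation}\label{fbar}
\bar f_K(s)=(1+\vep_d)\lambda_K\bigl(2\pi(1+s)\bigr)^{-\gamma}\exp\Bigl(-\gamma\,\frac{s-1}{s+1}\Bigr),\qquad s\ge1,
\end{equation}
where
\[
1+\vep_d=(1+\beta)\exp\bigl(2\beta d^{1/4}+\beta d^{3/4}/2\bigr)=1+o(1).
\]
For other $K$ put $\bar f_K=0$. Given $B$, let $\tau$ be the first point of a Poisson process on $(1,\infty)$ with rate $f_K\vee\bar f_K$. By \eqref{crude} and \eqref{fbar},
\begin{equation}\label{ratebound}
f_K(s)\vee\bar f_K(s)\le\lambda_Ks^{-\gamma}.
\end{equation}
Define
\[
\cR(K)=\hat E\Bigl[\tau^\mu\frac{M_{\tau/2}(K)}{M_{1/2}(K)};\ \tau<\infty\Bigr],
\]
with $\cR(K)=0$ if $M_{1/2}(K)=0$. By \eqref{ratebound} we always have $\cR(K)\le4\lambda_K$. The main estimate is the following bound, which does not depend on the size of $K$. It is proved in Section~\ref{onestepproof}.

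\begin{prop}\label{onestep}
There is an absolute constant $\mu\in(1/2,3/5]$ such that for all large $d$ and all regular $K$, $\cR(K)\le0.999$.
\end{prop}

If $K$ is not regular, Lemma~\ref{philemma}(a) gives $4\lambda_KM_{1/2}(K)\le Cd^2\int\rho_K\phi\,dx$. So for every compact $K$,
\begin{equation}\label{allK}
M_{1/2}(K)\cR(K)\le0.999\,M_{1/2}(K)+Cd^2\int\rho_K\phi\,dx.
\end{equation}

\subsection{A Renewal Inequality}

Fix $h\in(0,1)$ and let $w$ be a particle of age at least $h$. Join two of its descendants of age $h$ if their families intersect. A \emph{piece} of $w$ is the union of the families in one component of this finite graph. Every connected subset of $\Lambda_w$ lies in a single piece. As we move from $w$ towards the root, a piece stays unchanged until the first branch point at which it meets the family of a sibling. There it merges into a new piece.

We now define \emph{renewals}. A renewal $\br$ is a point of the tree together with one of its pieces. If the point has age $a$ and position $z$ and the piece is $K$, we write $\hat K=(K-z)/\sqrt a$. To define them, place marks on the lines of descent at rate $d^2\,ds/s$, with independent uniform labels in $[0,1]$. Working towards the root, we declare three kinds of renewals.
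\begin{enumerate}
\item Each particle $u$ of age $h$, with the piece $\Lambda_u$, is a renewal.
\item Each new piece formed by a merger is renewed at that branch point.
\item Suppose a piece was last renewed at age $a$, with rescaled set $\hat K$. It is renewed again at a mark of age $as$ on its ancestral line if the label is less than $s(\bar f_{\hat K}(s)-f_{\hat K}(s))^+/d^2$. Here $f_{\hat K}$ is computed from \eqref{rate} with the rescaled ancestral path in place of $B$.
\end{enumerate}
The threshold in the third rule is at most $1$, by \eqref{ratebound} and Lemma~\ref{philemma}(a). Renewals of this kind do not change the piece. Their only purpose is to raise the renewal rate to $f_{\hat K}\vee\bar f_{\hat K}$.

The \emph{successor} of $\br$ is the next renewal, towards the root, whose piece contains that of $\br$. The renewals at a point are determined by the marked subtree issued from it, so Lemma~\ref{spine} applies to sums over renewals. When the ancestry of $\br$ is replaced by a spine, the age of the successor is distributed as $a\tau$, with $\tau$ defined from $\hat K$. (There is no successor if $a\tau>1$.)

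For $\br$ as above and $\psi\ge0$, set
\[
\langle\br,\psi\rangle=a^\mu\int V^K(a/2,x)\,\psi\Bigl(\frac{x-z}{\sqrt a}\Bigr)dx=a^{\mu+d/2-1/\beta}\int\rho_{\hat K}\psi\,dx,
\]
and let
\[
\cI=E\sum_\br\langle\br,1\rangle,\qquad\cJ=E\sum_\br\langle\br,\phi\rangle.
\]
The next result says that irregular pieces carry a negligible part of the capacity. It is proved in Section~\ref{windowproof}.

\begin{prop}\label{window}
$\cI$ and $\cJ$ are finite, and
\[
\cJ\le C_d\,h^{\mu-\delta/2}+Cd^4e^{-d^{1/4}}(\cI+\cJ).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
The renewals of age $h$ contribute $C_dh^{\mu-\delta/2}$ to $\cI$, by \eqref{initial}. The piece of any other renewal is the union of the pieces of those renewals of which it is the successor. By subadditivity of the capacity, Lemma~\ref{spine} and \eqref{allK},
\[
\cI\le C_dh^{\mu-\delta/2}+E\sum_\br\langle\br,1\rangle\cR(\hat K)\le C_dh^{\mu-\delta/2}+0.999\,\cI+Cd^2\cJ.
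\]
Since $d^6e^{-d^{1/4}}\to0$, Proposition~\ref{window} shows that for all $d$ larger than an absolute constant $d_0$,
\begin{equation}\label{Ibound}
\cI\le C_d\,h^{\mu-\delta/2}.
\end{equation}

Fix $r>0$ and $a_0\in(0,1)$, and let $\Omega_0$ be the event that all families of age $a_0$ have diameter less than $r$. Take $h<a_0$. The set $\cC_r$ is covered by the pieces of the root of diameter at least $r$. On $\Omega_0$, each such piece $K$ was formed at some age $a>a_0$, and $M_{1/2}(K)\le M_{a/2}(K)$. Therefore
\[
E[M_{1/2}(\cC_r);\Omega_0]\le a_0^{-\mu}\cI\le C_d\,a_0^{-\mu}h^{\mu-\delta/2}.
\]
If $\delta<2\mu$, the right side tends to $0$ as $h\downarrow0$. By Lemma~\ref{radius}, $P(\Omega_0)\to1$ as $a_0\downarrow0$. Hence $M_{1/2}(\cC_r)=0$ a.s. Lemmas~\ref{polar} and \ref{transfer} now give the theorem with $\vep=\mu-1/2$.
\end{proof}

\section{Proof of Proposition~\ref{onestep}}\label{onestepproof}

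Fix a regular $K$ and drop it from the notation. Write $M=M_{1/2}$ and
\[
L=\frac{\lambda}{2(2\pi e)^2},\qquad F(s)=\frac{e^2-e^{4/(1+s)}}{2},\qquad G(s)=\frac43-\frac4{2+s}\qquad(s\ge1).
\]
We will see that $LF$ is the limiting cumulative renewal rate and that $LG$ measures the capacity absorbed. The following inequality compares them. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{integral}
For all $L>0$,
\[
\int_1^\infty LF'(s)\,e^{-L(F(s)+G(s))}\sqrt s\,ds\le0.997.
\]
\end{lemma}

First we show that the true merger rate rarely exceeds $\bar f$.

\begin{lemma}\label{hits}
$\int_1^\infty\hat E(f(s)-\bar f(s))^+s^\mu\,ds=o(1)$.
\end{lemma}
\begin{proof}
Let $Q_s=V(s,B_s)/(Mp_{s+1}(B_s))$. By \eqref{heat}, $\hat EQ_s\le M^{-1}\int\rho\,\ell_s\,dx$. Regularity then gives
\[
\int_1^\infty\hat EQ_s\,s^{-5/4}ds\le e^{d^{1/4}}.
\]
By \eqref{rate},
\[
f(s)=(1+\beta)Q_s^\beta\,\lambda\bigl(2\pi(1+s)\bigr)^{-\gamma}\exp\Bigl(-\frac{\beta|B_s|^2}{2(1+s)}\Bigr).
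\]
Hence $f(s)\le\bar f(s)$ whenever $Q_s\le e^{2d^{1/4}}$ and $|B_s|^2\ge(s-1)(d-d^{3/4})$. Off this event we use \eqref{ratebound}. By Markov's inequality and \eqref{gauss},
\[
\hat E(f(s)-\bar f(s))^+\le\lambda s^{-\gamma}\bigl(e^{-2d^{1/4}}\hat EQ_s+e^{-\sqrt d/4}\bigr).
\]
Multiply by $s^\mu$ and integrate. The result is at most $\lambda(e^{-d^{1/4}}+4e^{-\sqrt d/4})$, and $\lambda\le Cd$.
\end{proof}

Next we bound the absorption from below.

\begin{lemma}\label{absorb}
Uniformly in $s\ge1$,
\[
M_{s/2}/M\le\exp\bigl(-(1-o(1))LG(s)\bigr)+d^{-1/2}.
\]
\end{lemma}
\begin{proof}
Let $r_0=\sqrt{3d/2}+d^{1/4}$. Since $\phi\ge1$ outside $B(0,r_0)$, the mass of $\rho$ outside this ball is at most $M/d$. If $|x|\le r_0$ and $\sigma\ge1/2$, then
\[
E\bigl|x+\sqrt{\sigma-1/2}\,Z\bigr|\le\bigl(r_0^2+d(\sigma-1/2)\bigr)^{1/2}\le\sqrt{d(1+\sigma)}+d^{1/4}.
\]
Let $A_\sigma$ be the ball about the origin of radius $\sqrt{1+\sigma}\,(\sqrt d+2d^{1/4})$. By Gaussian concentration and \eqref{heat}, the mass of $V(\sigma,\cdot)$ outside $A_\sigma$ is at most $M/d+Me^{-\sqrt d/2}\le2M/d$. By \eqref{gauss} and $\gamma\le2$,
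\[
|A_\sigma|^\beta\le(1+o(1))\bigl(2\pi e(1+\sigma)\bigr)^2.
\]

Suppose $M_\sigma\ge M/\sqrt d$. Then $A_\sigma$ carries at least a fraction $1-2/\sqrt d$ of $M_\sigma$, and $M_\sigma^\beta\ge d^{-\beta/2}\lambda=(1-o(1))\lambda$. H\"older's inequality gives
\[
\int V(\sigma,x)^{1+\beta}dx\ge|A_\sigma|^{-\beta}\Bigl(\int_{A_\sigma}V(\sigma,x)\,dx\Bigr)^{1+\beta}\ge(1-o(1))\frac{2L}{(1+\sigma)^2}M_\sigma.
\]
If $M_{s/2}\ge M/\sqrt d$, this holds for all $\sigma\in[1/2,s/2]$. The lemma then follows from \eqref{heat}, because $\int_{1/2}^{s/2}2(1+\sigma)^{-2}d\sigma=G(s)$. In the other case there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{onestep}]
Write $\bar f=L\,k_d$ and $F_d(s)=\int_1^sk_d$. By \eqref{fbar}, $k_d$ does not depend on $K$ and satisfies $k_d(s)s^\mu\le Cs^{-5/4}$. Moreover
\[
k_d(s)\to\frac{2e^{4/(1+s)}}{(1+s)^2}=F'(s)\qquad\text{as }d\to\infty,
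\]
uniformly on bounded intervals and in $\delta$. Given $B$, the density of $\tau$ is at most $\bar f(s)e^{-LF_d(s)}+(f(s)-\bar f(s))^+$. So by Lemmas~\ref{hits} and \ref{absorb},
\begin{equation}\label{Rbound}
\cR\le\int_1^\infty Lk_d(s)e^{-LF_d(s)}\Bigl(e^{-(1-o(1))LG(s)}+d^{-1/2}\Bigr)s^\mu\,ds+o(1).
\end{equation}

For $s\ge2$ we have $F_d(s)\ge c$, and so $Le^{-LF_d(s)}\le C$. Hence for $s_0\ge2$,
\begin{equation}\label{tail}
\int_{s_0}^\infty Lk_d(s)e^{-LF_d(s)}s^\mu\,ds\le Cs_0^{-1/4}.
\end{equation}
The same integral over $[1,2]$ is at most $2$. The term with $d^{-1/2}$ in \eqref{Rbound} is therefore $o(1)$.

On $[1,s_0]$ we have $k_d\le(1+o(1))F'$, $F_d\ge(1-o(1))F$ and $s^\mu\le s_0^{\mu-1/2}\sqrt s$. Apply Lemma~\ref{integral} with $(1-o(1))L$ in place of $L$, and use \eqref{tail} for the rest of the integral. For each fixed $s_0$ we get
\[
\cR\le0.997\,s_0^{\mu-1/2}+Cs_0^{-1/4}+o(1),
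\]
where $C$ does not depend on $\mu\in(1/2,3/5]$. Choose $s_0$ large, then $\mu$ close to $1/2$, and finally $d$ large.
\end{proof}

\section{Proof of Proposition~\ref{window}}\label{windowproof}

Both parts of the proof use the following consequence of subadditivity and \eqref{heat}. Suppose the renewal $\br$ has age $a$, position $z$ and piece $K=\bigcup_iK_i$, and let $b_i\le a$. Then
\begin{equation}\label{split}
\langle\br,\psi\rangle\le a^\mu\sum_i\int V^{K_i}(b_i/2,x)\,E\psi\Bigl(\frac{x+\sqrt{(a-b_i)/2}\,Z-z}{\sqrt a}\Bigr)dx,
\end{equation}
where the expectation is over $Z$ only. We also note that along a spine the branch points and marks together form a Poisson process, independent of $B$, with rate at most $2d^2/s$.

\medskip
\noindent{\bf Case 1.} Renewals of age at most $dh$.

Use \eqref{split} with the $K_i$ equal to families $\Lambda_u$ of age $h$, and $b_i=h$. A given $u$ takes part in its own initial renewal, and in at most one renewal at each branch point or mark on its ancestral line. Apply Lemma~\ref{spine} to $u$, and recall that $1+\phi\le C_de^{|x|}$. After scaling as in \eqref{initial}, we find that these renewals contribute to $\cI+\cJ$ at most
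\[
C_d\,h^{\mu-\delta/2}\,E\int V^\Lambda(1/2,x)e^{|x|}dx.
\]
The last expectation is finite by Lemma~\ref{radius}. Indeed $EV^\Lambda(1/2,x)\le v(1/2)P(R+R'\ge|x|)$, where $R'$ is an independent copy of $R$.

The same argument applies to all renewals of age at most $1$, with a constant depending on $h$. So $\cI$ and $\cJ$ are finite.

\medskip
\noindent{\bf Case 2.} Renewals of age $a>dh$.

The piece of such a renewal $\br$ is a union of pieces $K_i$ belonging to particles of age $a/d$. Let $\br_i$ be the last renewal of $K_i$ at an age $b_i\le a/d$. The successor of $\br_i$ has age in $(a/d,a]$. Apply \eqref{split} with $\psi=\phi$, sum over $\br$, and group the terms according to $\br_i$.

Fix one renewal $\br'$ in the role of $\br_i$. By Lemma~\ref{spine} we may replace its ancestry by a spine. Rescale so that $\br'$ has age $1$, position $0$ and piece $K$. The renewals $\br$ charged to $\br'$ then have ages $a\ge d$ satisfying $a/d<\tau\le a$. Either $a=\tau$, or $a$ is a later branch point or mark. Condition on $B$. By \eqref{ratebound} and the strong Markov property of the Poisson process at $\tau$, the intensity of such ages $a$ is at most
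\[
\lambda_Ka^{-\gamma}+\frac{2d^2}{a}\int_{a/d}^\infty\lambda_Ks^{-\gamma}ds\le Cd^3\lambda_Ka^{-\gamma}.
\]
This bound does not depend on $B$, so we may now average over the position $z=B_a$ in \eqref{split}. The argument of $\phi$ there has the law of $\sqrt q\,x+\sqrt{3(1-q)/2}\,Z$ with $q=1/a\le1/d$. By Lemma~\ref{philemma}(b) and then (a), the expected amount charged to $\br'$ is at most
\[
Cd^3e^{-d^{1/4}}\lambda_K\int_d^\infty a^{\mu-\gamma}da\int\rho_K(x)e^{|x|/\sqrt d}dx\le Cd^4e^{-d^{1/4}}\int\rho_K(1+\phi)\,dx.
\]
In the original scale this is $Cd^4e^{-d^{1/4}}\langle\br',1+\phi\rangle$. Summing over $\br'$ and adding Case 1 proves the proposition.\qed

\section{Proof of Theorem~\ref{drop}}\label{dropproof}

In this section constants may depend on $d$ and $D$, and $\theta=\gamma-1$ is bounded below by a positive constant. We will show that a spine separates from its older litters at some scale, except with exponentially small probability. We need an elementary covering lemma.

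\begin{lemma}\label{cover}
Let $(T_j)_{j\in\mathbb Z}$ be i.i.d.\ non-negative integer valued variables with exponential tails and $P(T_0=0)>0$. Call $i\in\mathbb Z$ \emph{free} if $T_j\le|j-i|$ for all $j$. There is a $\kappa_0>0$ such that for all $k\ge0$, the probability that $[0,k]$ contains no free site is at most $e^{-\kappa_0k}$.
\end{lemma}
\begin{proof}
Start with $i_0=0$. Given $i_m$, reveal the indices $j$ with $T_j>|j-i_m|$, together with their values. If there are none, then $i_m$ is free and we stop. Otherwise let $i_{m+1}>i_m$ be the largest value of $j+T_j$ among them.

The revealed variables cannot obstruct any site $i\ge i_{m+1}$. The others have only been bounded from above, so they remain independent and are stochastically smaller than before. Let $\Delta_m=i_{m+1}-i_m$, with $\Delta_m=0$ if we stop. Given the past, $\Delta_m$ is then stochastically dominated by $\Delta_0$. Moreover
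\[
P(\Delta_0=0)=\prod_jP(T_0\le|j|)>0,\qquad P(\Delta_0\ge l)\le\sum_jP\bigl(T_0\ge|j|\vee(l/2)\bigr)\le Ce^{-cl}.
\]
So $E[e^{\kappa_0\Delta_0};\Delta_0>0]\le1$ for small $\kappa_0>0$. The process equal to $e^{\kappa_0i_m}$ until we stop, and to $0$ afterwards, is then a supermartingale. If $[0,k]$ contains no free site, it exceeds $e^{\kappa_0k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{drop}]
Fix $n$ and let $a_j=e^{j-n}$ for $0\le j\le n$. Consider a particle $u$ of age $a_0$, and replace its ancestry by a spine. Put $Y_0=\Lambda_u$. For $j\ge1$, let $Y_j$ be the union of the families of the litters with ages in $(a_{j-1},a_j]$. Then $A_i=Y_0\cup\dots\cup Y_i$ is the family of the ancestor of age $a_i$. Call $i$ a \emph{cut} if $Y_j\cap A_i=\emptyset$ for all $j>i$. In that case every component of $\Lambda$ which meets $\Lambda_u$ lies in $A_i$. Let $\mathcal F_j$ be generated by $\Lambda_u$ and by the spine and its litters up to age $a_j$.

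Set $H_j=a_j^{-\theta}M_{a_j/2}(Y_j)^\beta$. By translation invariance, $H_j$ is independent of $\mathcal F_{j-1}$. By \eqref{sibuya} we have $P(N>k)\le Ck^{-\beta}$, and so $EN^{\beta/2}\le C$. Each family in $Y_j$ has expected capacity at most $Ca_j^{\theta/\beta}$. Subadditivity and Jensen's inequality therefore give $EH_j^{1/2}\le C$ for all $j\ge0$. Also
\begin{equation}\label{capA}
M_{a_i/2}(A_i)^\beta\le\sum_{j\le i}a_j^\theta H_j.
\end{equation}

Let $b=\sum_{k\ge0}e^{-\theta k/2}$. Define $T_j$ to be the least integer $k\ge0$ such that
\begin{enumerate}
\item[(i)] $H_j\le e^{\theta k/2}$, and
\item[(ii)] $Y_j\cap A_i=\emptyset$ for every $i<j$ with $j-i\ge k$ and $M_{a_i/2}(A_i)^\beta\le ba_i^\theta$.
\end{enumerate}
By \eqref{crude}, given $\mathcal F_{j-1}$, an index $i$ violates (ii) with probability at most $Ce^{-\theta(j-i)}$. Hence
\[
P(T_j>k\mid\mathcal F_{j-1})\le Ce^{-\theta k/4}.
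\]
The same bound holds for $P(T_0>k)$. For $j\ge1$ the set $Y_j$ is empty with conditional probability $e^{-1-1/\beta}$, and then $T_j=0$. So $T_1,\dots,T_n$ can be coupled below an i.i.d.\ sequence as in Lemma~\ref{cover}.

It follows that with probability at least $1-Ce^{-cn}$ we have $T_0\le n/4$ and there is an $i\in[n/4,n/2]$ with $T_j\le|j-i|$ for all $0\le j\le n$. For this $i$, condition (i) and \eqref{capA} give $M_{a_i/2}(A_i)^\beta\le ba_i^\theta$. Condition (ii) then shows that $i$ is a cut.

Let $N_n$ be the number of particles of age $e^{-n}$ with no cut in $[n/4,n/2]$. By Lemma~\ref{spine}, $EN_n\le Ce^{n/\beta-cn}$. So a.s.\ $N_n\le e^{n/\beta-cn/2}$ for all large $n$. Fix $r>0$. By Lemma~\ref{radius}, for large $n$ all families of age at most $e^{-n/2}$ have diameter less than $r$. Then $\cC_r$ is covered by the families of the particles counted by $N_n$, and each of these has diameter at most $2ne^{-n/2}$. Thus $\dim\cC_r\le2/\beta-c$. Since $r$ is arbitrary, this and Lemma~\ref{transfer} prove (a) with $\kappa=c$.

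For (b), a closed ball of radius $\eta\le1/2$ has
\[
M_{1/2}(\bar B(x,\eta))\le M_{\eta^2}(\bar B(x,\eta))=C\eta^{d-2/\beta}.
\]
By subadditivity, every compact set of dimension less than $d-2/\beta$ has zero capacity. If $d>4/\beta-\kappa$, this applies to $\cC_r$. Lemmas~\ref{polar} and \ref{transfer} complete the proof.
\end{proof}

\appendix
\section{An Explicit Integral--Proof of Lemma~\ref{integral}}\label{app}

Denote the integral by $I(L)$ and substitute $y=2/(1+s)\in(0,1]$. Then $F+G$ becomes
\[
w(y)=\frac{e^2-e^{2y}}2+\frac{8(1-y)}{3(2+y)},\qquad -w'(y)=e^{2y}(1+k(y)),\qquad k(y)=\frac{8e^{-2y}}{(2+y)^2}.
\]
Using $w$ as the variable of integration, we have
\[
I(L)=\int_0^{w(0)}Le^{-Lw}H\,dw,\qquad H=\frac{\sqrt{2/y-1}}{1+k(y)}.
\]

We claim that $H$ is an increasing function of $w$. Since $k'\ge-3k$,
\[
-\frac{d}{dy}\log H\ge\frac1{y(2-y)}-\frac{3k}{1+k}.
\]
The right side is positive if $1+1/k>3y(2-y)$. Now $1/k\ge\frac12(1+2y+2y^2)(1+y)\ge\frac12(1+3y+4y^2)$. So it suffices that $5y^2-4.5y+1.5>0$, which holds for all $y$.

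Let $y_j=1-j/10$ and $w_j=w(y_j)$ for $0\le j\le10$. The function $T(y)=\sqrt{y(2-y)}+\arccos(1-y)$ is a primitive of $\sqrt{2/y-1}$. Chebyshev's integral inequality for oppositely monotone functions gives
\[
\int_{w_j}^{w_{j+1}}H\,dw=\int_{y_{j+1}}^{y_j}e^{2y}\sqrt{2/y-1}\,dy\le5\bigl(e^{2y_j}-e^{2y_{j+1}}\bigr)\bigl(T(y_j)-T(y_{j+1})\bigr).
\]
Dividing by $w_{j+1}-w_j$ and rounding up yields the upper bounds $\bar H_j$ below for the average of $H$ on $[w_j,w_{j+1}]$. The last column is $b_j=(\bar H_j-\bar H_{j-1})e^{-0.7w_j}$.
\[
\begin{array}{r|c|c|c|c|c}
j&e^{2y_j}&T(y_j)&w_j&\bar H_j&b_j\\\hline
0&7.389056&2.570796&0&0.925&\\
1&6.049647&2.465616&0.761659&0.987&0.03638\\
2&4.953032&2.349234&1.408488&1.046&0.02201\\
3&4.055200&2.220043&1.963224&1.102&0.01417\\
4&3.320117&2.075794&2.444726&1.154&0.00939\\
5&2.718282&1.913223&2.868720&1.207&0.00711\\
6&2.225541&1.727295&3.248425&1.268&0.00628\\
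7&1.822119&1.509542&3.595063&1.360&0.00743\\
8&1.491825&1.243501&3.918313&1.564&0.01314\\
9&1.221403&0.886917&4.226684&3.261&0.08805\\
10&1&0&4.527861&&
\end{array}
\]
Since $H$ increases and $e^{-Lw}$ decreases, Chebyshev's inequality applies again on each interval $[w_j,w_{j+1}]$. It gives
\[
I(L)\le\sum_{j=0}^9\bar H_j\bigl(e^{-Lw_j}-e^{-Lw_{j+1}}\bigr)=\bar H_0+\sum_{j=1}^9b_je^{-(L-0.7)w_j}-\bar H_9e^{-Lw_{10}}.
\]
Put $t_j=w_j/w_{10}$ and $\xi=e^{-(L-0.7)w_{10}}$. By convexity, $e^{-(L-0.7)w_j}\le1-t_j+t_j\xi$. From the table,
\[
\sum_{j=1}^9b_j(1-t_j)<0.072,\qquad\sum_{j=1}^9b_jt_j<0.133,\qquad\bar H_9e^{-0.7w_{10}}>0.136.
\]
Therefore $I(L)\le0.925+0.072+(0.133-0.136)\xi<0.997$.\qed

\end{document}
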